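# Approximating fractional hypertree width by sweep cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korchemna, Lokshtanov, Saurabh, Surianarayanan and Xue gave the first non-trivial polynomial-time approximation algorithm for fractional hypertree width. We give a short, self-contained proof of their theorem, with all three of its bounds and a deterministic algorithm. Their proof builds each separator from many locally rounded pieces. In ours, each separator is the boundary of one level set of one distance function. The same argument gives their second algorithm and improves their bound for generalized hypertree width under bounded intersections.

## 1. Introduction

Let $H=(V,E)$ be a hypergraph with $n\ge1$ vertices and $m$ edges, in which every vertex lies in an edge. Let $E_v$ be the set of edges containing $v$. For $y:E\to\mathbb R_{\ge0}$ and $F\subseteq E$, write $y(F)=\sum_{e\in F}y(e)$.

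We say that $y$ *covers* $S\subseteq V$ if $y(E_v)\ge1$ for all $v\in S$. The least total weight $y(E)$ of a cover of $S$ is denoted $\rho^*(S)$. This function is monotone and subadditive. An optimal cover can be found by linear programming, and its values are at most $1$.

A *tree decomposition* is a tree with a *bag* of vertices at each node, such that every edge of $H$ is contained in a bag and the bags containing any given vertex form a subtree. Its *width* is the largest value of $\rho^*$ on a bag. The *fractional hypertree width* $\operatorname{fhtw}(H)$ is the least possible width.

We use three more parameters.

- $\alpha$ is the largest size of an *independent* set, that is, a vertex set meeting each edge at most once.
- $\mu$ is the degeneracy of the vertex–edge incidence graph, that is, the largest minimum degree of a nonempty subgraph.
- $\eta$ is the least positive integer such that any two distinct edges share at most $\eta$ vertices.

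**Theorem 1** (Korchemna et al. [1, Theorem 1.1]). *There is a deterministic polynomial-time algorithm that, given $H$ and $\omega\ge1$, either correctly reports that $\operatorname{fhtw}(H)>\omega$ or outputs a tree decomposition of width*
$$O\big(\omega\log(2\omega)\cdot\min\{\log(2\alpha),\ \mu,\ \omega\eta\}\big).$$

The factors $2$ and the convention $\eta\ge1$ only keep the bound from vanishing in degenerate cases. We take $\omega$ rational, since a real $\omega$ can be rounded up. We also assume $\omega\le n$, since otherwise one bag suffices.

### Previous results

Marx [2] obtained width $O(\omega^3)$ in time $(n+m)^{O(\omega^3)}$. Lanzinger and Razgon [3] gave a fixed-parameter approximation of generalized hypertree width for bounded $\eta$. To my knowledge, Theorem 1 is the best polynomial-time guarantee, and the proof in [1] is the only one. Later papers adapt its rounding procedure [4, 5] or use it as a black box [6].

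That proof [1, Sections 4–6] has three nested levels.

1. A fractional $(A,B)$-separator is cleared of small values, rescaled, and rounded at a threshold.
2. A fractional balanced separator is rounded by region growing, where the volume of a ball is itself the optimum of a covering program. Heavy vertices are deleted first. Then, repeatedly, a layer in the remaining hypergraph is turned into a fractional separator and passed to level 1. The costs are charged to pairwise non-adjacent regions.
3. A recursion on connected induced subhypergraphs assembles the decomposition.

### What is new

We separate ball growing from rounding. Suppose we want a cut that is balanced for a weighting $\gamma$ of the edges. We grow balls in one fixed metric, looking only at their $\gamma$-weight. Nothing is cut and no cost is charged. This produces one set $A$, and we then cut once, at some distance from $A$.

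The obstacle is that the number of times a ball can double in weight appears to depend on $\gamma$, whereas the theorem allows only $O(\log 2\omega)$. The key step is Lemma 3. It shows by a double count that, for *every* weighting, some ball of radius $O(\log 2\omega)$ fails to double.

As a result we need no deletion of heavy vertices, residual hypergraphs, layer separators, cover-valued volumes or charging argument. Our analysis of the cut also avoids modifying the fractional solution. Finally, we partition edges instead of deleting vertices, so the recursion has one numerical invariant and no connectivity conditions. The only non-elementary fact used is that linear programs can be solved in polynomial time.

### Borrowed ideas

From [1] we take the form of the relaxation, threshold rounding with a reweighted cover, the use of a degeneracy order (compare [7]), the use of induced paths to bound volume from below, and Lemmas 5 and 6. Everything we use is proved here.

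Ball growing goes back to [8, 9], and spreading constraints to [10]. Finding two distant sets and sweeping between them is the pattern of [11]. Recursive splitting of the edge set comes from branch decompositions [12, 13], which were applied to hypergraph widths in [14, 15].

## 2. Two lemmas

For $Y\subseteq E$, let $\partial Y$ be the set of vertices that lie both in an edge of $Y$ and in an edge of $E\setminus Y$. Put
$$f(Y)=\rho^*(\partial Y),\qquad L=4\min\{1+\ln(6\alpha),\ \mu\}.$$

Throughout this section, fix $x:V\to\mathbb R_{\ge0}$ and $y:E\to\mathbb R_{\ge0}$ with
$$x(v)\le y(E_v)\quad\text{for all }v\in V. \tag{1}$$
Call $q:E\to\mathbb R$ *$x$-Lipschitz* if $|q(e)-q(e')|\le x(v)$ for all $v\in V$ and all $e,e'\in E_v$.

**Lemma 2 (sweep).** *Let $q:E\to[0,1]$ be $x$-Lipschitz, and let $Y_r=\{e:q(e)\le r\}$. Then $f(Y_r)\le L\,y(E)$ for some $r\in[0,1)$.*

*Proof.* Choose $r$ uniformly in $[0,1)$. If $v\in\partial Y_r$, then $r$ lies between two distinct values of $q$ on $E_v$. Hence
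$$x(v)>0\quad\text{and}\quad |q(e)-r|\le x(v)\ \text{ for all }e\in E_v. \tag{2}$$

*The bound in terms of $\alpha$.* Put $\varepsilon=1/(6\alpha)$, and call $v$ *short* if $0<x(v)<\varepsilon$. Fix a maximal independent set $J$ of short vertices. Every short vertex $v$ shares an edge with some $u\in J$, possibly $u=v$. If $v\in\partial Y_r$, then by (2) the number $r$ is within $\varepsilon$ of the set $\{q(e):e\in E_u\}$, whose diameter is less than $\varepsilon$. So $\partial Y_r$ contains a short vertex with probability at most $3\varepsilon|J|\le1/2$.

Define
$$y_r(e)=\frac{y(e)}{\max\{\varepsilon,\ |q(e)-r|\}}.$$
If $\partial Y_r$ contains no short vertex, then $y_r$ covers it, since (1) and (2) give $y_r(E_v)\ge y(E_v)/x(v)\ge1$ for each $v\in\partial Y_r$. Moreover,
$$\mathbb E\,[y_r(E)]\le y(E)\int_{-1}^{1}\frac{dt}{\max\{\varepsilon,|t|\}}=2\big(1+\ln(6\alpha)\big)\,y(E).$$
Conditioning on an event of probability at least $1/2$ at most doubles this expectation. Thus some $r$ has $f(Y_r)\le4(1+\ln(6\alpha))\,y(E)$.

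*The bound in terms of $\mu$.* Repeatedly delete a node of least degree from the incidence graph, and orient each incidence away from the end deleted first. All out-degrees are then at most $\mu$. Let $e_v$ be an edge of $E_v$ with the largest $y$-value. By (1),
$$x(v)\le\mu\,y(e_v)+\sum_{e\to v}y(e).$$
Let $z(e)=\max\{x(v):e_v=e\}$, with $z(e)=0$ if there is no such $v$. Sum the displayed inequality over one maximizing vertex for each edge that has one. Each of the two terms on the right contributes at most $\mu\,y(E)$, so $z(E)\le2\mu\,y(E)$.

The edges in $F_r=\{e_v:v\in\partial Y_r\}$ cover $\partial Y_r$. By (2), $e\in F_r$ implies $|q(e)-r|\le z(e)$. Hence $\mathbb E\,|F_r|\le2z(E)\le4\mu\,y(E)$. ∎

Next we define a distance on $E$. For every vertex $v$, join any two members of $E_v$ by a *link* of length $x(v)$. Let $d$ be the resulting shortest-path distance, with values in $[0,\infty]$, and let $B(c,r)=\{e\in E:d(c,e)\le r\}$.

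**Lemma 3 (a ball that does not double).** *Let $h\ge2$ be an integer with $2^h>8y(E)$. For every nonzero $g:E\to\mathbb R_{\ge0}$ there are $c\in E$ and $r\in\{1,\dots,h-1\}$ with*
$$g(B(c,r+1))<2\,g(B(c,r)).$$

*Proof.* Suppose not, and consider any $e$ with $g(e)>0$. Then $B(e,2)\ne B(e,1)$, so some $e'$ has $1<d(e,e')\le2$. Take a shortest path from $e$ to $e'$ with as few links as possible. Let $v_1,\dots,v_\ell$ be the vertices defining its links, in order.

Every edge containing some $v_i$ lies in $B(e,2)$. No edge contains both $v_i$ and $v_j$ with $j\ge i+2$, because passing through that edge would skip the links in between. Therefore
$$1<\sum_i x(v_i)\le\sum_i y(E_{v_i})\le2\,y(B(e,2)).$$

On the other hand, doubling from radius $2$ to radius $h$ gives $g(B(c,2))\le2^{2-h}g(E)$ for every $c$. Since $d$ is symmetric,
$$\frac{g(E)}2<\sum_e g(e)\,y(B(e,2))=\sum_c y(c)\,g(B(c,2))\le2^{2-h}\,y(E)\,g(E)<\frac{g(E)}2,$$
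a contradiction. ∎

## 3. A cheap balanced cut

From now on, let $h$ be the least positive integer with $2^h>32h\omega$. Then $h\ge2$ and $h=O(\log2\omega)$.

**Proposition 4.** *Let $\gamma:E\to[0,1]$ be rational, with $k=\gamma(E)\ge2$. In polynomial time we can either correctly report that $\operatorname{fhtw}(H)>\omega$ or find $Y\subseteq E$ with*
$$k/9\le\gamma(Y)\le8k/9\qquad\text{and}\qquad f(Y)\le4h\omega L.$$

*Proof.* **Step 1: solve a linear program.** The variables are $x\ge0$, $y\ge0$, and a function $p_c:E\to[0,4h]$ for each $c\in E$. We require (1), the budget $y(E)\le4h\omega$, and, for every $c$,
$$p_c\text{ is $x$-Lipschitz},\qquad p_c(c)=0,\qquad\sum_e\gamma(e)\,p_c(e)\ge2hk.$$

We claim that this program is feasible if $H$ has a tree decomposition $T$ of width at most $\omega$. Assign each edge $e$, with its weight $\gamma(e)$, to a node whose bag contains it. Let $t$ be a weighted centroid of $T$, so each component of $T-t$ receives weight at most $k/2$. Let $S$ be the bag of $t$.

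Group the edges by their component of $T-t$, putting each edge assigned to $t$ in a group of its own. Every group has weight at most $k/2$, using $\gamma(e)\le1\le k/2$ for the singletons. A vertex lying in edges of two different groups belongs to $S$. So the following is a solution:

- $x=4h\cdot\mathbf 1_S$;
- $y$ is $4h$ times an optimal cover of $S$;
- $p_c$ is $0$ on the group of $c$ and $4h$ elsewhere.

If the program is infeasible, we therefore report $\operatorname{fhtw}(H)>\omega$. Otherwise, fix any solution and let $d$ be the distance defined by its $x$. Summing the Lipschitz condition along a path gives $p_c(e)\le d(c,e)$. Thus $B=B(c,h)$ satisfies $2hk\le h\,\gamma(B)+4h\,(k-\gamma(B))$, that is,
$$\gamma(B(c,h))\le2k/3\quad\text{for every }c\in E. \tag{3}$$

**Step 2: take a union of balls.** For $A\subseteq E$, let $A^+=\bigcup_{a\in A}B(a,1)$. Start with $A=\varnothing$. While $\gamma(A^+)<2k/9$, let $g$ equal $\gamma$ outside $A^+$ and $0$ on $A^+$, and add to $A$ a ball $B(c,r)$ given by Lemma 3. The lemma applies because $g\neq0$ and $8y(E)\le32h\omega<2^h$. We find the ball by trying all $c$ and $r$.

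In each round, $\gamma(A)$ grows by at least $g(B(c,r))>0$, so there are at most $m$ rounds. Meanwhile $\gamma(A^+)$ grows by at most $g(B(c,r+1))$. This is less than $2g(B(c,r))$, so we always have $\gamma(A^+)\le2\gamma(A)$. It is also at most $2k/3$, by (3). When the loop stops, therefore,
$$\gamma(A)\ge k/9\qquad\text{and}\qquad\gamma(A^+)\le2k/9+2k/3=8k/9.$$

**Step 3: sweep.** The function $q(e)=\min\{1,d(A,e)\}$ is $x$-Lipschitz. Its level sets satisfy $A\subseteq Y_r\subseteq A^+$ for all $r\in[0,1)$, so they all have the required weight. There are at most $m$ distinct such sets. Output one that minimizes $f$. By Lemma 2, its value is at most $L\,y(E)\le4h\omega L$. ∎

## 4. Proof of Theorem 1

### Splitting the edge set

Starting from $E$, we repeatedly split a set $X$ with $|X|\ge2$ into two nonempty parts, until only singletons remain.

To split $X$, compute an optimal cover $\gamma$ of $\partial X$, of weight $k=f(X)$. If $k\ge2$, apply Proposition 4 to obtain $Y$, and stop if it reports $\operatorname{fhtw}(H)>\omega$. Then use one of two rules.

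- **(a)** If $k\ge2$ and both $f(X\cap Y)$ and $f(X\setminus Y)$ are less than $k$, split $X$ into these two sets. Neither equals $X$, so both are nonempty.
- **(b)** Otherwise, split $X$ into $\{e\}$ and $X\setminus\{e\}$, for any $e\in X$.

There are $m-1$ splits, each taking polynomial time. The algorithm does not need to know $\alpha$ or $L$.

Put $K=36h\omega L$. We claim that **every set $X$ that occurs has $f(X)\le K+1$.** This holds at the start, since $f(E)=0$, and rule (a) preserves it.

For rule (b), we first show that it is used only when $k\le K$. Suppose $k>K$. A vertex of $\partial(X\cap Y)$ that is not in $\partial Y$ has all its edges in $Y$. It therefore belongs to $\partial X$ and is covered by the restriction of $\gamma$ to $Y$. Hence
$$f(X\cap Y)\le\gamma(Y)+f(Y)\le\frac{8k}9+\frac K9<k. \tag{4}$$
Replacing $Y$ by $E\setminus Y$ gives $f(X\setminus Y)<k$. So rule (a) applies.

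Thus under rule (b) we have $k\le K$. Since $\partial\{e\}\subseteq e$ and $\partial(X\setminus\{e\})\subseteq\partial X\cup e$, both parts have $f\le k+1\le K+1$. This proves the claim.

### The decomposition

The splits form a rooted binary tree. Give each leaf $\{e\}$ the bag $e$. Give each node with children $X_1,X_2$ the bag $\partial X_1\cup\partial X_2$. Every edge of $H$ lies in a bag, and every bag has $\rho^*\le2K+2$.

For a vertex $v$, let $T_v$ be the smallest subtree containing the leaves $\{e\}$ with $e\in E_v$. The arc from a node $X$ to its parent lies in $T_v$ exactly when $v\in\partial X$. A non-leaf node lies in $T_v$ exactly when an arc to one of its children does. So the nodes whose bags contain $v$ are precisely those of $T_v$.

We have a tree decomposition of width at most
$$2K+2=O\big(\omega\log(2\omega)\cdot\min\{\log(2\alpha),\mu\}\big).$$

### The bound in terms of $\eta$

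As in [1], the third bound follows from the second. In a rooted tree decomposition, let $\beta_v$ be the bag nearest the root that contains $v$.

**Lemma 5.** *Every nonempty $S\subseteq V$ contains a vertex $v$ such that $e\cap S\subseteq\beta_v$ for all $e\in E_v$.*

*Proof.* Choose $v\in S$ with $\beta_v$ deepest. Let $e\in E_v$ and $u\in e\cap S$. The path to the root from a bag containing $e$ reaches $\beta_v$ no later than $\beta_u$. All bags on this path up to $\beta_u$ contain $u$, so $u\in\beta_v$. ∎

**Lemma 6.** *If $\operatorname{fhtw}(H)\le\omega$, then $\mu\le2\eta\omega$.*

*Proof.* Otherwise, some nonempty $S\subseteq V$ and $F\subseteq E$ induce a subgraph of the incidence graph with all degrees greater than $2\eta\omega$. Apply Lemma 5 to $S$ in a decomposition of width at most $\omega$, and let $y$ cover $\beta_v$ with $y(E)\le\omega$. For each $e\in F\cap E_v$, the number $s=|e\cap S|$ exceeds $2\eta\omega$, and
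$$s\le\sum_{u\in e\cap S}y(E_u)\le s\,y(e)+\eta\omega.$$
So $y(e)>1/2$. There are more than $2\omega$ such edges $e$, contradicting $y(E)\le\omega$. ∎

The algorithm begins by computing $\mu$ and $\eta$, and reports $\operatorname{fhtw}(H)>\omega$ if $\mu>2\eta\omega$. Otherwise, the bound in terms of $\mu$ implies the bound in terms of $\omega\eta$. This completes the proof of Theorem 1. ∎

## 5. Two by-products

Nothing in this section is needed for Theorem 1. First we recover the other algorithm of [1], using its idea of guessing bags of an earlier decomposition.

**Theorem 7** ([1, Theorem 1.2]). *In time $n^{\lfloor\omega\rfloor}$ times a polynomial in the input size, one can either correctly report that $\operatorname{fhtw}(H)>\omega$ or find a tree decomposition of width $O(\omega\log^2(2\omega))$.*

*Proof.* Suppose we have a rooted decomposition of width $w$. Every set $S$ with $\rho^*(S)\le\omega$ lies in a union of $\lfloor\omega\rfloor$ bags $\beta_v$, with repetitions allowed. Indeed, take $v$ from Lemma 5, remove $\beta_v$ from $S$, and repeat. The chosen vertices are independent, so there are at most $\rho^*(S)$ of them.

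In Step 1 of Proposition 4, try each of these at most $n^{\lfloor\omega\rfloor}$ unions $R$, adding the constraints $x(v)=0$ for $v\notin R$. If $\operatorname{fhtw}(H)\le\omega$, the solution exhibited there remains feasible for some $R$. Continue with any feasible choice.

Lemma 2 used $\alpha$ only as an upper bound on $|J|$. Now $J\subseteq R$, so $|J|\le\rho^*(R)\le\omega w$, and we may replace $\alpha$ by $\omega w$. Section 4 then gives a decomposition of width
$$w'\le C\omega\log(2\omega)\log(2\omega w)$$
for an absolute constant $C$.

Start with a single bag, of width at most $n$, and repeat as long as $w'\le w/2$. Widths are at least $1$, so there are $O(\log 2n)$ rounds. At the end, $w<2C\omega\log(2\omega)\log(2\omega w)$. This forces $w\le(2\omega)^{O(1)}$, and substituting back gives $w=O(\omega\log^2(2\omega))$. ∎

The *generalized hypertree width* of a decomposition is the largest number of whole edges needed to cover a bag. For it, [1] obtains $O(\eta\omega^2\log\omega\,(\log\eta+\log\omega))$ in polynomial time. The covers $F_r$ in Lemma 2 already consist of whole edges, which removes the last factor.

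**Theorem 8.** *In polynomial time one can either correctly report that $\operatorname{fhtw}(H)>\omega$ or find a tree decomposition together with a cover of each bag by $O(\omega\log(2\omega)\cdot\min\{\mu,\omega\eta\})$ edges.*

*Proof.* Check that $\mu\le2\eta\omega$, as before. Take $L=4\mu$ and $K=36h\omega L$. In Step 3 of Proposition 4, choose the level set that minimizes $|F_r|$. Then $\partial Y$ comes with a cover $F'$ by at most $K/9$ edges.

In the recursion, keep with each $X$ a set $F$ of at most $K+1$ edges covering $\partial X$, starting with $F=\varnothing$ for $X=E$. If $|F|\le K$, split off an edge $e$ and use the covers $\{e\}$ and $F\cup\{e\}$.

Otherwise, apply Proposition 4 with $\gamma=\mathbf 1_F$. As in (4), the sets $(F\cap Y)\cup F'$ and $(F\setminus Y)\cup F'$ cover $\partial(X\cap Y)$ and $\partial(X\setminus Y)$ respectively, and both are smaller than $F$. If both parts of $X$ are nonempty, split $X$. If not, we have found a smaller cover of $\partial X$ and try again. This happens at most $m$ times for each $X$.

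Each bag of the resulting decomposition is covered by at most $2K+2$ edges. ∎
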